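# The growth scales on which coefficients, solutions and zeros of a complex linear differential equation determine each other

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chyzhykov, Gröhn, Heittokangas and Rättyä gave sufficient conditions on a growth scale under which three properties of a linear differential equation in a disc or in the plane are equivalent: growth of the coefficients, growth of the solutions, and growth of their zero counting functions. We give a necessary and sufficient condition, valid for arbitrary scales, and show that the zeros of $k+1$ solutions suffice for an equation of order $k$. For the scales $\int\Psi(T(r,f))\,\omega(r)\,dr<\infty$, we determine explicitly all admissible weights $\omega$ when $\Psi$ is of power type or is a power of an iterated logarithm.

## 1. Known and new results

Let $0<R\le\infty$ and $k\ge2$. We study
$$f^{(k)}+A_{k-2}f^{(k-2)}+\dots+A_0f=0,\tag{E}$$
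where the $A_j$ are analytic in $D(0,R)$. We exclude the trivial equation $f^{(k)}=0$. With $\sigma$ denoting area measure, put
$$L(r)=\sum_j\int_0^{2\pi}|A_j(re^{i\theta})|^{\frac1{k-j}}d\theta,\qquad J(r)=\int_0^rL(t)\,dt,\qquad I(r)=\sum_j\int_{D(0,r)}|A_j|^{\frac1{k-j}}d\sigma .$$
Since $L$ is positive and non-decreasing,
$$\tfrac12rJ(r)\le I(r)\le rJ(r),\qquad r\lesssim1+J(r).\tag{1}$$

A *weight* is a function $0\le\omega\in L^1(0,R)$ with $\widehat\omega(r)=\int_r^R\omega>0$ for all $r<R$. We write $\omega(E)=\int_E\omega$ and $\omega_x=\int_0^Rr^x\omega(r)\,dr$. For $R=1$, the class $\widehat{\mathcal D}$ is defined by $\widehat\omega(r)\lesssim\widehat\omega(\frac{1+r}2)$. Its subclass $\mathcal D$ also requires $\widehat\omega(r)\ge C\widehat\omega(1-\frac{1-r}K)$ for some $C,K>1$.

### Previous results

The most general results I know of are those of Chyzhykov, Gröhn, Heittokangas and Rättyä [1], which extend [2], [3] and [4, Chapter 7]. Their main theorem is the following.

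**Theorem A** ([1, Theorem 1]). *Let $\Psi\geq0$ be non-decreasing, with $\Psi(x^2)\lesssim\Psi(x)$ and $\Psi(\log x)=o(\Psi(x))$. Suppose that an increasing function $s(r)\in(r,R)$ on $[0,R)$ satisfies*
$$\widehat\omega(r)\lesssim\widehat\omega(s(r)),\qquad\int_0^R\Psi\Big(s(r)\log\frac{e\,s(r)}{s(r)-r}\Big)\omega(r)\,dr<\infty .$$
*Then the following are equivalent: $\int\Psi(I)\,\omega<\infty$; $\int\Psi(T(r,f))\,\omega<\infty$ for all solutions; $\int\Psi(N(r,1/f))\,\omega<\infty$ for all non-trivial solutions.*

They treat the case $\Psi(x)=x$, $R=1$, $\omega\in\mathcal D$ separately [1, Theorem 3], and they also give limsup versions. All these conditions on the scale are sufficient conditions. Later work, such as [5] on lower orders and [6] on exponential-sum coefficients, concerns particular scales or equations. I know of no earlier characterization of the scales for which the equivalence holds.

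### The general criterion

A *growth class* is a family $\mathcal G$ of non-decreasing functions $(0,R)\to[0,\infty)$ which contains the non-negative constants, is closed under sums, and contains every such function majorized by one of its members. Write $N^+=\max(N,0)$ and consider these conditions on (E):

1. **(i)** $J\in\mathcal G$.
2. **(ii)** $T(\cdot,f)\in\mathcal G$ for every solution $f$.
3. **(iii)** $N^+(\cdot,1/f)\in\mathcal G$ for every non-trivial solution $f$.
4. **(iv)** $N^+(\cdot,1/f_i)\in\mathcal G$ for some solutions $f_0,\dots,f_k$, any $k$ of which are linearly independent.

A *gauge* is a non-decreasing function $h:(0,R)\to[e,\infty)$. For a gauge define
$$a_h(x)=\inf_{0<s<R}\frac{h(s)}{s^x},\qquad h^\sharp(r)=\int_1^\infty a_h(x)\,r^x\,\frac{dx}x,\qquad\nu_h(r)=\inf_{r<s<R}\frac{\log h(s)}{\log(s/r)} .$$
Thus $a_h(x)r^x$ is the largest monomial of degree $x$ lying below $h$. Call $\mathcal G$ **admissible** if $h^\sharp\in\mathcal G$ for every gauge $h\in\mathcal G$.

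**Theorem 1.** *Fix $k\ge2$ and a growth class $\mathcal G$. If $\mathcal G$ is admissible, then (i)–(iv) are equivalent for every equation (E). If $\mathcal G$ is not admissible, then some equation (E) of order $k$ satisfies (ii), (iii) and (iv), but not (i).*

This follows from pointwise estimates with no exceptional set.

**Theorem 2.**

(a) *Every solution of (E) satisfies $T(r,f)\lesssim1+J(r)$.*

(b) *Let $f_0,\dots,f_k$ be solutions, any $k$ of which are independent. Put $h=e+\sum_iN^+(\cdot,1/f_i)$ and $U=h+\log^+\nu_h$. Then $J\lesssim U+U^\sharp$. In particular, for all $0<r<s<R$,*
$$J(r)\lesssim\ell\,\big(h(r)+\ell\big),\qquad\text{where }\ \ell=\log\Big(e+\frac{\log h(s)}{\log(s/r)}\Big).\tag{2}$$

(c) *For every $k\geq 2$ and every gauge $h$ with $h(r)\gtrsim r$, there is an equation (E) such that $T(r,f)\lesssim h(r)$ for all solutions, while $h^\sharp\lesssim h+J$.*

Part (a) is known [7]; the new parts are (b) and (c). In (2) the growth at the larger radius $s$ enters only through a double logarithm. In the corresponding estimate of [1, Section 6] it enters linearly.

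### Explicit criteria

Let $\Psi:[0,\infty)\to[0,\infty)$ be non-decreasing and *doubling*, that is, $\Psi(2x)\lesssim1+\Psi(x)$. Then
$$\mathcal G(\Psi,\omega)=\Big\{h:\int_0^R\Psi(h(r))\,\omega(r)\,dr<\infty\Big\}$$
is a growth class. By (1), $J$ may be replaced by $I$ in (i) if $R<\infty$ or if $\Psi(x^2)\lesssim1+\Psi(x)$.

**Theorem 3.** *Suppose that $\omega$ is non-increasing near $R$, or that $R=1$ and $\omega\in\mathcal D$. Then $\mathcal G(\Psi,\omega)$ is admissible for every doubling $\Psi$.*

Let $\Lambda_l$ be the $l$-th iterate of $\log(1+x)$, with $\Lambda_0(x)=x$.

**Theorem 4.**

(a) *Let $\Psi(x^2)\lesssim1+\Psi(x)$. Then $\mathcal G(\Psi,\omega)$ is admissible if some measurable $s(r)\in(r,R)$ satisfies $\widehat\omega(r)\lesssim\widehat\omega(s(r))$ and $\int\Psi\big(\log\frac{es(r)}{s(r)-r}\big)\omega(r)\,dr<\infty$.*

(b) *Let $\Psi=\Lambda_l^p$ with $l\ge1$ and $p>0$, and assume $\int\Psi(r)\omega(r)\,dr<\infty$. If $R<\infty$ or $l\ge2$, then $\mathcal G(\Psi,\omega)$ is admissible if and only if*
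$$\int_0^R\inf_{r<s<R}\Big[\Lambda_{l+1}\Big(\frac s{s-r}\Big)+\Lambda_2\Big(\frac1{\widehat\omega(s)}\Big)\Big]^p\omega(r)\,dr<\infty.\tag{3}$$
*If $l=1$ and $R$ is arbitrary, it is admissible if and only if*
$$\int_0^R\Lambda_2\Big(\frac1{\Omega(r)}\Big)^p\omega(r)\,dr<\infty,\qquad\text{where }\ \Omega(r)=\int_r^R\Big(\log\frac tr\Big)^p\omega(t)\,dt.\tag{4}$$

If $\int\Psi(r)\omega(r)\,dr=\infty$, then $h^\sharp=0$ for every gauge in the class, and no equation satisfies any of (i)–(iv). So (b) omits only a vacuous case.

**Theorem 5.** *Suppose that $\Psi(1)>0$ and $t^q\Psi(x)\lesssim\Psi(tx)\lesssim t^p\Psi(x)$ for $t,x\ge1$, where $0<q\le p$. Then $\mathcal G(\Psi,\omega)$ is admissible if and only if either $\omega_x=\infty$ for some $x>0$, or*
$$\limsup_{x\to\infty}\frac{\omega_{Kx}^{K+1}}{\omega_x^K\,\omega_{K^2x}}<1\quad\text{for some }K>1.\tag{5}$$
*For $R=1$ and $\omega\in\widehat{\mathcal D}$, this holds if and only if $\omega\in\mathcal D$.*

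### Comparison with [1]

* Theorems 1 and 4(a) give Theorem A without the hypothesis $\Psi(\log x)=o(\Psi(x))$, and with $k+1$ solutions in place of all solutions.

* Condition (3) is strictly weaker than the hypothesis of Theorem A. Take $R=1$ and $\Psi=\Lambda_1$. For $n\ge2$, spread mass $1/n!$ uniformly over the interval $E_n$ with left endpoint $1-2^{-n}$ and length $\exp(-e^{n!})$. The choice $s=1-2^{-n-1}$ shows that the infimum in (3) is $O(\log n)$ on $E_n$, so (3) holds. But $\widehat\omega(r)\lesssim\widehat\omega(s(r))$ forces $s(r)\in E_n$ on the left half of $E_n$ for large $n$, and then the integral in Theorem A diverges.

* With $\Psi(x)=x$, Theorem 5 identifies all weights for which conditions (i)–(iii) of [1, Theorem 3] are equivalent. Theorem 3 covers exponential and Gaussian weights, and decreasing weights with arbitrarily fast decay.

* The number $k+1$ is optimal. The $k$ zero-free functions $\exp(-\frac{k-1}2z+\zeta e^z)$, $\zeta^k=1$, have a non-zero constant Wronskian, so they form a solution basis of an equation (E). They satisfy $\log T(r,f)\gtrsim r$ for large $r$. Hence (ii) fails for the admissible class $\mathcal G(\Lambda_1,(1+r)^{-2})$.

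## 2. Preliminaries

Implied constants may depend on the equation and on the chosen solutions, but not on the radii. Put $r_0=\min(1,R/3)$. We use the following classical facts for a function $F\not\equiv0$ analytic in $D(0,R)$.

* **Lemma on the logarithmic derivative** ([8, Corollary 3.2.3] for $j=1$; [9] in general). For $r_0\le r<s<R$,
$$m(r,F^{(j)}/F)\lesssim1+\log^+T(s,F)+\log^+\frac1{s-r}.$$

* **Integral means** [10, Theorems 1.5, 1.9, 3.13]. Let $p>0$ and $M(r)=\int_0^{2\pi}|F(re^{i\theta})|^pd\theta$. Then $\log M$ is a non-decreasing convex function of $\log r$ (Hardy). Moreover,
$$\int_0^{2\pi}\max_{0\le t\le r}|F(te^{i\theta})|^pd\theta\lesssim M(r),\qquad\int_0^r|F(t)|^pdt\le\frac r2M(r)$$
(Hardy–Littlewood and Fejér–Riesz, respectively).

For a gauge $h$, the functions $\nu_h$ and $h^\sharp$ are non-decreasing. The function $x\mapsto a_h(x)r^x$ is log-concave and at most $h(r)$. If $a_h(x_0)=0$ for some $x_0\ge1$, then a minimizing sequence tends to $\infty$. Hence $a_h(x)=0$ for $x\ge x_0$, and
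$$h^\sharp\le h\log x_0.\tag{6}$$

**Lemma 6.** *For $0<r<s<R$,*
$$\log^+\nu_h(r)\le h^\sharp(r)\le1+h(r)\log^+\nu_h(r),\tag{7}$$
$$h^\sharp(r)\le h(s)\log\frac{es}{s-r}.\tag{8}$$

*Proof.* If $1\le x\le\nu_h(r)$, then $h(t)(r/t)^x\ge1$ for all $t$. This gives the lower bound in (7).

For the upper bound let $n=\max\{1,\log h(s)/\log(s/r)\}$. Bound $a_h(x)r^x$ by $h(r)$ for $x\le n$, and by $h(s)(r/s)^x\le(r/s)^{x-n}$ for $x>n$. Then
$$h^\sharp(r)\le h(r)\log n+\frac1{n\log(s/r)}\le h(r)\log n+1.$$
Take the infimum over $s$.

Finally, $\varepsilon=\log(s/r)\ge(s-r)/s$ and $\int_1^\infty e^{-\varepsilon x}\frac{dx}x\le1+\log^+\frac1\varepsilon$. This gives (8). ∎

## 3. Proof of Theorem 2(a) and (b)

### Part (a)

We include a short proof. Fix $\theta$ and put
$$M(t)=1+\max_j\max_{0\le\tau\le t}|A_j(\tau e^{i\theta})|^{\frac1{k-j}},\qquad Y(t)=\max_{0\le j<k}\frac{|f^{(j)}(te^{i\theta})|}{M(t)^j}.$$
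By (E), $|f^{(j+1)}|\le kM^{j+1}Y$ along the ray for $0\le j<k$. Since $M\ge1$ is non-decreasing, integration gives $Y(t)\le C_f+k\int_0^tMY$. Gronwall's lemma yields $\log^+|f(re^{i\theta})|\le C+k\int_0^rM$.

Integrate in $\theta$ and use the Hardy–Littlewood inequality and (1). This gives $T(r,f)\lesssim1+r+J(r)\lesssim1+J(r)$. ∎

### Part (b)

Let $h$ be as in (b).

**Lemma 7.** *For every solution $f$, $0\le j<k$ and $r_0\le r<r+\delta<R$,*
$$T(r,f^{(j)})\lesssim h(r+\delta)+\log^+(1/\delta).$$

*Proof.* We use Cartan's Wronskian argument, followed by an iteration as in Bureau's lemma. Let $\Pi=f_0\cdots f_k$. Any $k$ of the $f_i$ have a non-zero constant Wronskian. Hence, with non-zero constants $c_i$ and $c$,
$$\Delta_i:=\det\big(f_n^{(j)}/f_n\big)_{n\ne i,\ 0\le j<k}=c_if_i/\Pi,\qquad\Delta_0\cdots\Delta_k=c\,\Pi^{-k}.$$
Put $X(r)=1+\sum_iT(r,f_i)$ and $S(r)=1+\sum_i\sum_{j<k}m(r,f_i^{(j)}/f_i)$.

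The second identity gives $m(r,1/\Pi)\lesssim S(r)$. By the first main theorem, $T(r,\Pi)\lesssim h(r)+S(r)$. The first identity then gives $X\lesssim h+S$. By the lemma on the logarithmic derivative,
$$S(r)\lesssim1+\log X(s)+\log^+\frac1{s-r}.\tag{9}$$
Therefore
$$X(r)\le C\Big(h(r)+\log^+\frac1{s-r}\Big)+\frac12X(s),\qquad r_0\le r<s<R.$$
Iterate this along the radii $r+\delta(1-2^{-n})$, on which $X$ is bounded. We obtain
$$X(r)\le C\sum_{n\ge0}2^{-n}\Big(h(r+\delta)+\log^+\frac{2^{n+1}}\delta\Big)\lesssim h(r+\delta)+\log^+\frac1\delta .$$
By (9) with $s=r+\delta/2$, the same bound holds for $S(r)$. Finally, $T(r,f_i^{(j)})\le X(r)+S(r)$, and the $f_i$ span the solution space. ∎

Write $\langle u\rangle_D$ for the area mean of $u$ over a disc $D$.

**Lemma 8.** *If $F\not\equiv0$ is analytic near $\overline{D(z,2\eta)}$ and $n\ge1$, then*
$$\eta\,\big\langle|(F'/F)^{(n-1)}|^{1/n}\big\rangle_{D(z,\eta)}\le C_n\Big(1+\big\langle\,|\log|F||\,\big\rangle_{D(z,2\eta)}\Big).$$

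*Proof.* By scaling, take $z=0$ and $\eta=1$. Let $u=\log|F|$ and $X=\int_{D(0,2)}|u|\,d\sigma$. Testing $\Delta u$ against a fixed smooth cutoff shows that $F$ has $O(X)$ zeros $z_i$ in $D(0,3/2)$.

The function $v(\zeta)=u(\zeta)-\sum_i\log|\zeta-z_i|$ is harmonic in $D(0,3/2)$ and has $L^1$ norm $O(X)$ there. So its derivatives of order $n$ are $O(X)$ on $D(0,1)$. On that disc,
$$|(F'/F)^{(n-1)}(\zeta)|^{1/n}\lesssim X^{1/n}+\sum_i|\zeta-z_i|^{-1}.$$
Integration proves the lemma. ∎

**Lemma 9.** *For $r_0\le r<r+\delta<R$, we have $\delta L(r)\lesssim h(r+\delta)+\log^+(1/\delta)$.*

*Proof.* Let $\varphi_1,\dots,\varphi_k$ be the solution basis whose Wronskian matrix at $0$ is the identity. Put $W_0=1$ and $W_i=W(\varphi_1,\dots,\varphi_i)$, so that $W_i(0)=1$. With $\partial=d/dz$, the Frobenius factorization of the operator in (E) is
$$(\partial-u_k)\cdots(\partial-u_1),\qquad u_i=\frac{W_i'}{W_i}-\frac{W_{i-1}'}{W_{i-1}}.$$
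Hence $A_j$ is a fixed linear combination of products of the functions $(W_i'/W_i)^{(n-1)}$, and in each product the indices $n$ add up to $k-j$. It follows that
$$|A_j|^{\frac1{k-j}}\lesssim\sum_{i,n\le k}|(W_i'/W_i)^{(n-1)}|^{1/n}.$$
The left side is subharmonic. With $\eta=\delta/3$ and $|z|=r$, Lemma 8 gives
$$\eta|A_j(z)|^{\frac1{k-j}}\lesssim1+\sum_i\big\langle\,|\log|W_i||\,\big\rangle_{D(z,2\eta)}.$$
Since $W_i(0)=1$, the mean of $|\log|W_i||$ over any circle $|\zeta|=t\le r+2\eta$ is at most $2T(r+2\eta,W_i)$. Averaging over $|z|=r$ therefore yields
$$\eta L(r)\lesssim1+\sum_iT(r+2\eta,W_i).$$
Now apply Lemma 7 to the entries of $W_i$. ∎

*Proof of Theorem 2(b).* Put $P(r)=rL(r)$. We first show that, with $C$ independent of $x\ge1$ and $B>0$,
$$Bxr^x\le P(r)\ \text{ for all }r\quad\Longrightarrow\quad B\le C\,a_U(x).\tag{10}$$

For $s\ge er_0$, take $r=se^{-1/x}$ and $\delta=s-r\ge r/x$. Lemma 9 gives
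$$Bs^x=eBr^x\le e\delta L(r)\le C_1\big(h(s)+\log x\big).\tag{11}$$
After enlarging $C_1$, the resulting bound for $Bs^x$ holds for all $s\in(0,R)$.

Fix $s$. If $Bs^x\le C_1$, then certainly $Bs^x\le C_1U(s)$. Otherwise (11), applied at any $t>s$, gives $(t/s)^x\le h(t)(1+\log x)$. Hence $x\log(t/s)\le(1+\log x)\log h(t)$, and so
$$\nu_h(s)\ge\frac x{1+\log x}\ge\frac{\sqrt x}2.$$
Thus $\log x\le2\log^+\nu_h(s)+2$, and (11) gives $Bs^x\lesssim U(s)$. This proves (10).

By Hardy's theorem, $\log P$ is convex in $\log r$ with all slopes at least $1$. Applying (10) to its supporting lines gives
$$P(t)\le C\sup_{x\ge1}x\,a_U(x)t^x.$$
Fix $r$. Put $c(x)=a_U(x)r^x$ and $c_n=\sup_{[2^n,2^{n+1})}c$. Then
$$J(r)=\int_0^rP(t)\frac{dt}t\le C\sum_{n\ge0}2^{n+1}c_n\int_0^r\Big(\frac tr\Big)^{2^n}\frac{dt}t=2C\sum_{n\ge0}c_n.$$
Each set $\{x\geq 1:c(x)>y\}$ is an interval, and it is empty if $y\ge U(r)$. It meets at most $2+\frac1{\log2}\int_{\{c>y\}}\frac{dx}x$ of the dyadic intervals. Integrating in $y$ gives
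$$\sum_n c_n\le2U(r)+U^\sharp(r)/\log2.$$
Hence $J\lesssim U+U^\sharp$.

To obtain (2), let $n=\log h(s)/\log(s/r)$ and $s'=\sqrt{rs}$. Then $U(r)\le h(r)+\ell$. Also $\nu_h(s')\le2n$, so $U(s')\le h(s)(1+n)$ and $\nu_U(r)\le2n(1+n)$. Now apply (7) to $U$. ∎

## 4. Extremal equations, and proof of Theorem 1

For a function $g$ analytic near $\overline{D(0,r)}$ with $g(0)=0$, put
$$V(r,g)=\frac1{2\pi}\int_0^{2\pi}\max_{0\le t\le r}\big(-\operatorname{Re}g(te^{i\theta})\big)\,d\theta .$$
We shall construct $g$ with large positive Taylor coefficients and small $V$. The next lemma uses the classical representation of a cosine series as a superposition of Fejér kernels (Young, Kolmogorov).

**Lemma 10.** *Let $1\le\alpha<\beta$. Put $w(x)=(1-\alpha/x)^2(1-x/\beta)^2$ on $[\alpha,\beta]$ and $w=0$ elsewhere. Let $Q_{\alpha,\beta}(z)=\sum_nw(n)z^n$. Then for $\tau>0$,*
$$V(\tau,Q_{\alpha,\beta})\le\tfrac52\max(\tau^\alpha,\tau^\beta),\qquad\int_\alpha^\beta\tau^x\frac{dx}x\le3\max(\tau^\alpha,\tau^\beta)+48\sum_n\frac{w(n)\tau^n}n.$$

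*Proof.* The kernel $F_x(\theta)=\sum_{n\in\mathbb Z}(x-|n|)_+e^{in\theta}$ has mean $x$. It is non-negative, because it is a multiple of a Fejér kernel for integer $x$ and is affine in $x$ between consecutive integers.

For $0<t\le\tau$ let $c(x)=w(x)t^x$. This function has compact support and a Lipschitz derivative, so $c(y)=\int(x-y)_+c''(x)\,dx$. Hence
$$2\operatorname{Re}Q_{\alpha,\beta}(te^{i\theta})=\int_\alpha^\beta c''(x)F_x(\theta)\,dx.$$
On $(\alpha,\beta)$ we have $c''\ge c\,(\log c)''=t^xw\,(\log w)''$, and
$$-w\,(\log w)''=2w\Big(\frac1{(x-\alpha)^2}-\frac1{x^2}+\frac1{(\beta-x)^2}\Big)\le\frac{4\alpha}{x^3}+\frac2{\beta^2}=:b(x).$$
Thus, for all $t\le\tau$,
$$-2\operatorname{Re}Q_{\alpha,\beta}(te^{i\theta})\le\max(\tau^\alpha,\tau^\beta)\int_\alpha^\beta b(x)F_x(\theta)\,dx.$$
Since $\int_\alpha^\beta xb(x)\,dx\le5$, the first estimate follows.

For the second, the part of $[\alpha,\beta]$ where $x\le3\alpha$ or $x\ge\beta/4$ has logarithmic length at most $\log12<3$. Every other point lies in an interval $[n,n+1]\subset[2\alpha,\beta/2]$ with $n$ an integer. There $w\ge1/16$, and
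$$\int_n^{n+1}\tau^x\frac{dx}x\le\frac{\tau^n}n+\frac{2\tau^{n+1}}{n+1}.$$
Summing over $n$ finishes the proof. ∎

**Lemma 11.** *Let $h$ be a gauge with $h(r)\gtrsim r$. There is a function $g(z)=\sum_{n\ge1}g_nz^n$, analytic in $D(0,R)$, with $g_n\ge0$ and $g_1>0$, such that*
$$V(r,g)\lesssim h(r),\qquad h^\sharp(r)\lesssim h(r)+\sum_n\frac{g_nr^n}n.$$

*Proof.* If $a_h$ vanishes somewhere on $[1,\infty)$, take $g(z)=z$ and use (6). If $h$ is bounded, then $R<\infty$. In that case take $g(z)=z/(R-z)$, which has $\operatorname{Re}g>-1/2$, and use (8) with $s\to R$.

In the remaining case $h$ is unbounded, and
$$\phi(x)=-\log a_h(x)=\sup_s\big(x\log s-\log h(s)\big)$$
is finite and convex on $(0,\infty)$. We approximate $\phi$ by chords. Piecewise linear approximation is a familiar device for constructing power series of prescribed growth (Erdős–Kővári, Abakumov–Doubtsov).

Let $G(\alpha,\beta)$ be the largest vertical distance between $\phi$ and its chord on $[\alpha,\beta]$. The slope of the chord tends to $\log R$ as $\beta\to\infty$. So for each $x>\alpha$,
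$$\liminf_{\beta\to\infty}G(\alpha,\beta)\ge\phi(\alpha)+(x-\alpha)\log R-\phi(x).$$
The right side is infinite if $R=\infty$. If $R<\infty$, it tends to infinity with $x$, because $h$ is unbounded and $x\log R-\phi(x)=\log\inf_sh(s)(R/s)^x$.

By continuity we can therefore choose $1=x_0<x_1<\cdots$ with $G(x_i,x_{i+1})=1$. Since $\phi$ is uniformly continuous on compact intervals, $x_i\to\infty$. The chords provide $B_i,\rho_i>0$ such that
$$e^{-1}a_h(x)\le B_i\rho_i^{-x}\le a_h(x)\qquad(x_i\le x\le x_{i+1}).\tag{12}$$

Fix $r$. The convex function $\phi(x)-x\log r$ is at least $-\log h(r)$ and has the same distances from its chords as $\phi$. On any interval $[x_i,x_{i+1}]$ where it is monotone, its endpoint values thus differ by at least $1$. Summing a geometric series on each side of its minimum gives
$$\sum_ia_h(x_i)r^{x_i}\le4h(r).\tag{13}$$

Define
$$g(z)=z+\sum_iB_iQ_{x_i,x_{i+1}}(z/\rho_i).$$
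By (12), $0\le g_n\le a_h(n)$ for $n\ge2$, so $g$ is analytic in $D(0,R)$. Apply Lemma 10 with $\tau=r/\rho_i$, multiply by $B_i$ and sum over $i$. By (12) and (13),
$$V(r,g)\le r+20h(r),\qquad e^{-1}h^\sharp(r)\le24h(r)+48\sum_n\frac{g_nr^n}n.\qquad∎$$

*Proof of Theorem 2(c).* Take $g$ from Lemma 11 and put $A=-(g''+g'^2)\not\equiv0$. The equation $u''+Au=0$ has the solution basis
$$u_1=e^g,\qquad u_2=e^g\int_0^ze^{-2g(\zeta)}d\zeta .$$
Since $\operatorname{Re}g$ has mean zero on circles, $T(r,u_1)\le V(r,g)$. Integrating along radii gives $T(r,u_2)\le3V(r,g)+\log^+r$. Both are $O(h(r))$.

On the positive axis, $|A|^{1/2}\ge g'$. By the Fejér–Riesz inequality,
$$g(t)\le\int_0^t|A(\tau)|^{1/2}d\tau\le\frac t2\int_0^{2\pi}|A(te^{i\theta})|^{1/2}d\theta .$$
Dividing by $t$ and integrating gives $\sum g_nr^n/n\le J(r)/2$. This settles $k=2$.

For general $k$ we take the symmetric power of this equation. Define
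$$\mathcal L_0=1,\qquad\mathcal L_1=\partial,\qquad\mathcal L_{j+1}=\partial\circ\mathcal L_j+j(k-j)A\,\mathcal L_{j-1}.$$
If $u''+Au=0$, induction gives
$$\mathcal L_j(u^{k-1})=\frac{(k-1)!}{(k-1-j)!}\,u^{k-1-j}(u')^j\quad(j<k),\qquad\mathcal L_k(u^{k-1})=0.$$
The equation $\mathcal L_kf=0$ has the form (E), with $A_{k-2}=A\sum_{j=1}^{k-1}j(k-j)$. Its solutions are the homogeneous polynomials of degree $k-1$ in $u_1,u_2$. So both estimates persist. ∎

*Proof of Theorem 1.* For any growth class, (i)⇒(ii) follows from Theorem 2(a), and (ii)⇒(iii) from the first main theorem. For (iii)⇒(iv), take a solution basis together with its sum.

Suppose that $\mathcal G$ is admissible and (iv) holds. Then the gauge $h$ of Theorem 2(b) lies in $\mathcal G$. By (7), $U\le h+h^\sharp$, so $U\in\mathcal G$. Hence $U^\sharp\in\mathcal G$, and $J\in\mathcal G$.

If $\mathcal G$ is not admissible, choose a gauge $h\in\mathcal G$ with $h^\sharp\notin\mathcal G$. By (6), $a_h(1)>0$, that is, $h(r)\gtrsim r$. The equation given by Theorem 2(c) satisfies (ii), hence (iii) and (iv), but not (i). ∎

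## 5. Proof of Theorem 3

We first choose $\vartheta\in(0,1)$ and $0<\rho_0<\rho_1<\dots\uparrow R$ such that
$$\widehat\omega(\rho_n)=\vartheta^n\widehat\omega(\rho_0),\qquad\rho_n-\rho_{n-1}\lesssim\rho_{n+1}-\rho_n.\tag{14}$$
If $\omega$ is non-increasing on $[\rho_0,R)$, then $\vartheta=1/2$ works, with constant $2$. If $\omega\in\mathcal D$, the first defining inequality gives $\rho_{n+1}\ge(1+\rho_n)/2$ for small $\vartheta$. Iterating the second gives $1-\rho_{n-1}\lesssim1-\rho_n$. So (14) holds in this case too.

Put $d_n=\log(\rho_{n+1}/\rho_n)$. By (14), $1-e^{-d_{n-1}}\lesssim e^{d_n}-1$, and hence
$$\min(1,d_{n-1})\le Cd_n.\tag{15}$$

Let $h$ be a gauge and fix $n\ge1$. For $0\le j<n$ put $t_j=\log(\rho_n/\rho_j)$ and $x_j=1/\min(1,t_j)$, and let $x_{-1}=1$. We have $t_j\ge d_j$, and $t_{j-1}=t_j+d_{j-1}$ for $j\geq1$. So (15) gives $x_{j-1}\le x_j\lesssim x_{j-1}$, uniformly in $j$ and $n$.

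For $x_{j-1}<x<x_j$,
$$a_h(x)\rho_n^x\le h(\rho_j)e^{xt_j}\le e\,h(\rho_j).$$
For $x>x_{n-1}$ we use $a_h(x)\rho_n^x\le h(\rho_{n+1})e^{-xd_n}$, noting that $x_{n-1}d_n\ge1/C$. Integrating these bounds gives
$$h^\sharp(\rho_n)\lesssim\sum_{j\le n+1}h(\rho_j)\lesssim\max_{j\le n+1}(n+2-j)^2h(\rho_j).$$
Doubling gives $\Psi(tx)\lesssim t^p(1+\Psi(x))$ for some $p$ and all $t\ge1$. Therefore
$$\int_{\rho_0}^R\Psi(h^\sharp)\,\omega\lesssim\sum_{n\geq1}\vartheta^n\sum_{j\le n+1}(n+2-j)^{2p}\big(1+\Psi(h(\rho_j))\big)\lesssim\sum_j\vartheta^j\big(1+\Psi(h(\rho_j))\big).$$
The last sum is at most a constant times $1+\int\Psi(h)\,\omega$. ∎

## 6. Proof of Theorem 4

In both parts, $\Psi(xy)\lesssim1+\Psi(x)+\Psi(y)$.

**Part (a).** If $s(r)\ge b$, then $\widehat\omega(r)\le C\widehat\omega(b)$. So $\omega(\{r:s(r)\ge b\})\le C\widehat\omega(b)$. Since $\Psi\circ h$ is non-decreasing, comparing distribution functions gives
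$$\int\Psi(h(s(r)))\,\omega(r)\,dr\le C\int\Psi(h)\,\omega .$$
Now apply (8).

**Part (b).** By (7), admissibility is equivalent to
$$\int\Lambda_{l+1}(\nu_h)^p\,\omega<\infty\quad\text{for every gauge }h\in\mathcal G(\Psi,\omega).\tag{16}$$

*(3) implies (16).* If $h$ is in the class, then $\Lambda_l(h(s))^p\,\widehat\omega(s)$ is bounded. Thus $\Lambda_{l+2}(h(s))\lesssim1+\Lambda_2(1/\widehat\omega(s))$. Also $\nu_h(r)\le\frac s{s-r}\log h(s)$, so
$$\Lambda_{l+1}(\nu_h(r))\le\Lambda_{l+1}\Big(\frac s{s-r}\Big)+\Lambda_{l+2}(h(s)).$$
Take the infimum over $s$.

*(16) implies (3) if $R<\infty$ or $l\ge2$.* Define $u$ and a gauge $h$ by
$$\Lambda_{l-1}(u(s))=\widehat\omega(s)^{-1/(2p)},\qquad\log h(s)=(1+u(s))\big(1+\log^+(s/r_0)\big).$$
In either case $\Lambda_l(h(s))\lesssim1+\widehat\omega(s)^{-1/(2p)}+\Lambda_l(s)$. Since $\int\widehat\omega^{-1/2}\omega<\infty$, the gauge $h$ is in the class. For $r_0\le r<s$,
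$$\frac{\log h(s)}{\log(s/r)}\ge(1+u(s))\Big(1+\frac1{\log(s/r)}\Big)\ge(1+u(s))\frac s{s-r}.$$
Moreover $\Lambda_2(1/\widehat\omega)\lesssim1+\Lambda_{l+1}(u)$. So the infimum in (3) is $O(1+\Lambda_{l+1}(\nu_h(r)))$ for $r\ge r_0$. It is bounded for $r<r_0$, and (3) follows.

*The case $l=1$.* For $t>r$ we have $\log h(t)\ge\nu_h(r)\log(t/r)$. Hence $\nu_h(r)^p\,\Omega(r)\le\int(\log h)^p\omega$, and (4) implies (16).

Conversely, $\Omega$ is continuous, positive and decreases to $0$. For large $n$ choose $\rho_n$ with $\Omega(\rho_n)=4^{-np}$, and put
$$\log h(t)=1+\sup_n2^n\log^+(t/\rho_n).$$
Then $\int(\log h)^p\omega\lesssim1+\sum_n2^{-np}<\infty$. On $[\rho_n,\rho_{n+1})$ we have $\nu_h\ge2^n\ge\frac12\Omega^{-1/(2p)}$. So (16) implies (4). ∎

## 7. Proof of Theorem 5

Redefine $\Psi(x)=\Psi(1)x^q$ on $[0,1]$. This does not change the class, and now
$$t^q\Psi(x)\lesssim\Psi(tx)\lesssim t^p\Psi(x)\qquad(t\ge1,\ x>0).\tag{17}$$

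Suppose that some moment is infinite. Then every gauge $h$ in the class has $a_h(x)=0$ for large $x$, since $a_h(x)>0$ implies $\Psi(h(r))\gtrsim r^{qx}$ for $r\ge1$. By (6), the class is admissible.

From now on all moments are finite. The function $\psi(x)=\log\omega_x$ is continuous and strictly convex. So (5) says that, for some $K>1$ and $\eta>0$,
$$D_K(x):=\frac{K\psi(x)+\psi(K^2x)}{K+1}-\psi(Kx)\ge\eta\qquad(x\ge1).\tag{18}$$

### Sufficiency

We first show that there is $\kappa>0$ such that
$$\widehat\omega(\rho)\lesssim\Big(\frac\alpha\beta\Big)^\kappa\int_0^R\Big[\Big(\frac r\rho\Big)^\alpha+\Big(\frac r\rho\Big)^\beta\Big]\omega(r)\,dr\qquad(1\le\alpha\le\beta,\ 0<\rho<R).\tag{19}$$
Let $v(x)=\psi(x)-x\log\rho$ and $v_j=v(K^j\alpha)$. Let $n$ be the largest integer with $K^{2n}\alpha\le\beta$. By (18), $v_j\le\max(v_{j-1},v_{j+1})-\eta$ for $j\geq1$. Start at $j=n$ and repeatedly move to the larger neighbour. The direction never reverses, so
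$$v_n\le\max(v_0,v_{2n})-n\eta\le\max(v(\alpha),v(\beta))-n\eta .$$
Since $\widehat\omega(\rho)\le e^{v_n}$, (19) follows with $\kappa=\eta/(2\log K)$.

Let $h$ be a gauge in the class, with $a_h>0$ (otherwise use (6)). For $X>1$ put $S(r)=\int_1^Xa_h(x)r^x\frac{dx}x$. Then $\int\Psi(S)\,\omega<\infty$, because all moments are finite. Put $\Theta(u)=\min(u^{p+1},u^{q/2})$. We claim the following good-$\lambda$ inequality, in the style of Burkholder and Gundy. For all large $M$ and all $y>0$,
$$\omega(\{S>y\})\le\omega\Big(\Big\{h\ge\frac y{3M}\Big\}\Big)+Ce^{-\kappa M}\int\Theta\Big(\frac{3S}y\Big)\omega,\tag{20}$$
where $C$ is independent of $M$, $X$ and $y$.

We may assume that $\{S>y\}=(\rho,R)$ with $S(\rho)=y$. If $h(\rho)\ge y/(3M)$, then (20) is clear. Otherwise choose $\alpha<\beta$ splitting the integral $S(\rho)$ into three equal parts. The middle part gives $y/3\le h(\rho)\log(\beta/\alpha)$, so $\beta/\alpha\ge e^M$. The outer parts give
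$$\frac{3S(r)}y\ge\Big(\frac r\rho\Big)^\alpha\quad(r\le\rho),\qquad\frac{3S(r)}y\ge\Big(\frac r\rho\Big)^\beta\quad(r\ge\rho).$$
For large $M$ we have $(p+1)\alpha\le q\beta/2$. Hence, for all $r$,
$$(r/\rho)^{(p+1)\alpha}+(r/\rho)^{q\beta/2}\le2\,\Theta(3S(r)/y).$$
Applying (19) with these two exponents proves (20).

By (17),
$$\int_0^u\Psi(y)\frac{dy}y\asymp\Psi(u),\qquad\int_0^\infty\Theta(u/y)\Psi(y)\frac{dy}y\lesssim\Psi(u).$$
Integrating (20) against $\Psi(y)\,dy/y$ therefore gives
$$\int\Psi(S)\,\omega\le C_M\int\Psi(h)\,\omega+C'e^{-\kappa M}\int\Psi(S)\,\omega .$$
Fix $M$ large, absorb the last term, and let $X\to\infty$. Since $\Psi$ is doubling, we obtain $\int\Psi(h^\sharp)\,\omega<\infty$.

### Necessity

Suppose that (5) fails. Given $K\ge\max(2,p,2/q)$, choose $\alpha\ge\max(1,q)$ with $D_K(\alpha)\le1/(K+1)$. Put $\gamma=K\alpha$ and $\beta=K^2\alpha$.

The chord of $\psi$ over $[\alpha,\beta]$ minus $\psi$ is concave, vanishes at the endpoints, and equals $D_K(\alpha)$ at $\gamma$. It is therefore at most $(K+1)D_K(\alpha)\le1$. So there are $c,\rho>0$ with
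$$c/e\le\int(r/\rho)^x\omega(r)\,dr\le c\qquad(\alpha\le x\le\beta).$$
Let $E=\{r\in(0,R):|\log(r/\rho)|<4/\gamma\}$. Outside $E$,
$$(r/\rho)^\gamma\le e^{-2}(r/\rho)^\alpha+e^{-4}(r/\rho)^\beta .$$
Hence $e^4\omega(E)\ge(e^{-1}-e^{-2}-e^{-4})c$, that is, $\omega(E)\gtrsim c$.

For $B>0$ put
$$H(r)=B\max\big\{(r/\rho)^{\alpha/q},(r/\rho)^{\beta/p}\big\}.$$
Note that $1\le\alpha/q\le\gamma\le\beta/p$. By (17), $\int\Psi(H)\,\omega\lesssim c\,\Psi(B)$. On the other hand, every gauge $h\ge H$ satisfies
$$h^\sharp(r)\ge B\int_{\alpha/q}^\gamma\Big(\frac r\rho\Big)^x\frac{dx}x\ge e^{-4}B\log(qK)\qquad(r\in E).$$

For each large $n$, carry out this construction with $\log(qK)=e^44^{n/q}$, and choose $B$ with $c\,\Psi(B)\asymp2^{-n}$. Such a $B$ exists by (17). Call the resulting function $H_n$, and let $h=\max(e,\sup_nH_n)$.

Since $\sum_n\int\Psi(H_n)\,\omega<\infty$, the function $h$ is finite $\omega$-almost everywhere and $\int\Psi(h)\,\omega<\infty$. As $h$ is non-decreasing and $\widehat\omega>0$, it is finite everywhere. But $\int\Psi(h^\sharp)\,\omega\gtrsim4^n2^{-n}$ for every large $n$. So the class is not admissible.

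### Doubling weights

Let $R=1$. If $\omega\in\mathcal D$, the class is admissible by Theorem 3.

Conversely, let $\omega\in\widehat{\mathcal D}$ satisfy (5). Since $\psi$ is decreasing, (18) gives $\omega_{Kx}\le e^{-\eta}\omega_x$, and hence $\omega_{K^nx}\le e^{-n\eta}\omega_x$. For $\omega\in\widehat{\mathcal D}$ one has $\omega_x\asymp\widehat\omega(1-1/x)$ for $x\ge1$ [11, Lemma 2.1]. Taking $n$ large shows that $\omega\in\mathcal D$. ∎
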